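\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\body}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
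\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Ja}{\mathrm{J}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lie}{L}

\begin{document}

\title[Objective rates for which hypo-elasticity is elastic]{The objective rates for which \\ hypo-elasticity is elastic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74B20; 74A20; 74C15; 53B12; 58D17}
\keywords{Objective derivatives; Hypo-elasticity; Hooke's law; Manifold of Riemannian metrics; Codazzi tensors; Polyconvexity}

\begin{abstract}
Which objective rate should be used in a hypo-elastic law has been disputed for decades. We determine the rates for which such a law is elastic, in the sense that no work can be extracted from a closed motion, whatever the small initial stress. The rates considered are only required to be smooth and to act linearly and pointwise on the stress. We prove first that, for every hypo-elasticity tensor in the sense of Truesdell, the rate must be objective, local and independent of any reference configuration. This excludes the Green--Naghdi and logarithmic rates. We then prove that Hooke's law, with constant or density-dependent moduli, is elastic for exactly four rates. They are explicit and none is co-rotational. For constant moduli and a Poisson ratio $0<\nu\le 1/3$, exactly one of them yields a strongly elliptic energy. This energy is polyconvex, and the bound $1/3$ is sharp. The proofs rest on a rigidity property of Codazzi cubic forms on the manifold of metrics.
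\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

Hypo-elasticity was introduced by Truesdell~\cite{Tru} as a way to describe elastic response without a reference configuration. A rate of the stress $\btau$ is prescribed as a linear function of the strain rate $\bd$, with coefficients which depend on the stress and on the density. The simplest example is Hooke's law in rate form,
\begin{equation}\label{eq:Hooke}
  \frac{d\btau}{dt} = \lambda(\tr\bd)\,\bI + 2\mu\,\bd ,
\end{equation}
which is the elastic part of many computational models of finite strain plasticity. Its left-hand side has to be an objective rate, and many candidates have been put forward~\cite{Old,GN,Hil,XBM98,Fia}. Extending an idea of Roug\'ee~\cite{Rou}, Kolev and Desmorat~\cite{KD} have explained what these candidates are: covariant derivatives on the manifold of Riemannian metrics of the body. Their result shows that objectivity leaves infinitely many degrees of freedom. It therefore sharpens the question which has driven the subject: \emph{for which rates does a hypo-elastic law describe an elastic material?}

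Several partial answers are known. Bernstein~\cite{Ber} gave integrability conditions for a given law. Simo and Pister~\cite{SP} showed that~\eqref{eq:Hooke}, with general constant moduli, is not elastic for the usual rates. Xiao, Bruhns and Meyers~\cite{XBM97,XBM99} then proved that exactly one co-rotational rate, the logarithmic one, integrates~\eqref{eq:Hooke} into an isotropic elastic law; rates of Oldroyd type are examined in~\cite{BMX04}. The logarithmic rate is however built from a reference configuration, and its good behaviour requires this configuration to be unstressed. It is lost under an initial stress or after plastic flow~\cite{JF,KLN}; see also~\cite{SI} on changes of reference. One can restore elasticity by letting the spin~\cite{JF} or the stiffness~\cite{Nol,Nef} depend on the stress, at the price of giving up either the linearity of the rate or Hooke's law. To our knowledge, the question has only been studied within particular families of rates.

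We answer it here for all smooth rates which act linearly and pointwise on the stress. They may be anisotropic, may depend non-locally on the motion, and need not even be objective. Our only requirement is that the work done in a closed motion be non-negative, for every small initial stress.

Our first result (theorem~\ref{thm:rigidity}) holds for every hypo-elasticity tensor. It states that the rate must be objective, local and independent of any reference configuration, and that the material is then isotropic and hyper-elastic. In particular, no choice of stress-dependent moduli can repair the Green--Naghdi or the logarithmic rate.

Our second result (theorem~\ref{thm:four}) states that \emph{Hooke's law is elastic for exactly four rates}. For constant moduli, write~\eqref{eq:Hooke} as $d\btau/dt=\bH\bd$. The fourth-order tensor $\bH/2\mu$ has four isotropic square roots $\bA$, and the four rates are
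\begin{equation*}
  \frac{d_{\bA}\btau}{dt} = \btau^{\Ja} - \bA\big((\bA\bd)(\bA^{-1}\btau) + (\bA^{-1}\btau)(\bA\bd)\big),
\end{equation*}
where $\btau^{\Ja}$ is the Zaremba--Jaumann rate. When $\lambda\neq0$, they belong to none of the families surveyed in~\cite{KD}. If the Poisson ratio satisfies $0<\nu\le1/3$, as it does for steel or glass, strong ellipticity singles out one of the four (theorem~\ref{thm:elliptic}).

The method is geometric. The work inequality attaches to the rate a symmetric cubic form on the manifold of metrics, which satisfies a Codazzi equation with a source. For Hooke's law, we recover the classical structure equations of Hessian geometry~\cite{Shi,AA}. The \emph{invariant} cubic forms and connections on positive definite matrices have been studied in information geometry by Kobayashi, Okuda and Ishi~\cite{KO,IKO}, for the Fisher metric (our case $\lambda=0$). Our final count of invariant solutions is an elementary computation of the same kind. The main point of the present work is that invariance need not be assumed, because the Codazzi equation forces it.

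Rates, laws and the work inequality are defined in section~\ref{sec:laws}, and translated into geometry in section~\ref{sec:geometry}. The structure equations are derived in section~\ref{sec:work}. The two main theorems are proved in sections~\ref{sec:rigidity} and~\ref{sec:four}. Section~\ref{sec:constant} deals with ellipticity and plasticity, and section~\ref{sec:classical} with the classical rates. Two algebraic identities are proved in an appendix.

\section{Stress rates and hypo-elastic laws}
\label{sec:laws}

The body $\body$ is a compact three-dimensional manifold with boundary, carrying a mass measure. We denote by $\Emb$ a connected component of the set of orientation-preserving embeddings $p:\body\to\RR^3$. It is an open subset of $\mathrm{C}^\infty(\body,\RR^3)$. A \emph{motion} is a piecewise smooth path in $\Emb$.

All our statements concern one particle, which is arbitrary and fixed from now on. We choose a basis of unit mass in its tangent space. The tangent map of $p$ at this particle is then a matrix $\bF$ with $\det\bF=1/\rho$, where $\rho$ is the mass density. We set
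\begin{equation*}
  \gamma := \bF^t\bF, \qquad v := \log\det\bF = -\log\rho, \qquad \dot\bF\bF^{-1} = \bd+\bw,
\end{equation*}
with $\bd$ symmetric and $\bw$ skew-symmetric, so that $\dot v=\tr\bd$. Functions of the density are regarded as functions of $v$, and a prime denotes $d/dv$.

Let $\Sym$ be the space of symmetric matrices of size $3$. We write $X:Y=\tr(XY)$ and $\{X,Y\}=XY+YX$, and $X^D=X-\frac13(\tr X)\bI$ is the deviator of $X$. The Kirchhoff stress $\btau\in\Sym$ is the Cauchy stress divided by $\rho$, and $\btau:\bd$ is the power per unit mass. The Zaremba--Jaumann rate is $\btau^{\Ja}=\dot\btau-\bw\btau+\btau\bw$.

\begin{defn}\label{def:rate}
A \emph{stress rate} is an operator defined along each motion by
\begin{equation*}
  \frac{d\btau}{dt} = \btau^{\Ja} + L(p,\dot p)\,\btau,
\end{equation*}
where $L(p,V)$ is an endomorphism of $\Sym$, smooth in $(p,V)$ and linear in $V$. It is \emph{local and objective} if $L(p,\dot p)\btau=B_{\bF}(\bd,\btau)$, where
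\begin{equation*}
  B_{Q\bF}(Q\bd Q^t,Q\btau Q^t)=Q\,B_{\bF}(\bd,\btau)\,Q^t, \qquad Q\in\SO(3).
\end{equation*}
It is \emph{intrinsic} if, in addition, $B_{\bF}$ depends on $\bF$ only through $\rho$.
\end{defn}

Stress rates are those material derivatives of~\cite{KD} which act pointwise on $\btau$. Note that $L$ may depend on the whole fields $p$ and $\dot p$. The intrinsic rates are those which involve no reference configuration. For them $B$ is an isotropic bilinear mapping, hence a combination of
\begin{equation*}
  \{\bd,\btau\}, \qquad (\tr\bd)\btau, \qquad (\tr\btau)\bd, \qquad (\btau:\bd)\bI, \qquad (\tr\btau)(\tr\bd)\bI,
\end{equation*}
with coefficients depending on $\rho$.

\begin{defn}
Let $\mathcal{O}$ be a rotation-invariant open neighbourhood of $(0,\infty)\times\{0\}$ in $(0,\infty)\times\Sym$. A \emph{hypo-elasticity tensor} is a smooth isotropic mapping $(\rho,\btau)\mapsto\bH(\rho,\btau)$ from $\mathcal{O}$ to the endomorphisms of $\Sym$, such that
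\begin{equation*}
  \bH(\rho,0)\,\bd = 2\mu\,\bd^D+\kappa\,(\tr\bd)\,\bI, \qquad \mu=\mu(v)>0, \quad \kappa=\kappa(v)>0 .
\end{equation*}
It is a \emph{Hooke tensor} if it does not depend on $\btau$. Together with a stress rate, it defines the \emph{hypo-elastic law}
\begin{equation}\label{eq:law}
  \frac{d\btau}{dt}=\bH(\rho,\btau)\,\bd .
\end{equation}
\end{defn}

The isotropy of $\bH$ is just the objectivity of the right-hand side of~\eqref{eq:law}. The first Lam\'e modulus is $\lambda=\kappa-2\mu/3$.

\begin{defn}
A \emph{state} is a pair $(p,\btau)$ with $(\rho,\btau)\in\mathcal{O}$, and a \emph{process} is a piecewise smooth path of states which solves~\eqref{eq:law}. A process is a \emph{cycle} if its initial and final embeddings coincide. The law satisfies the \emph{work inequality} if
\begin{equation*}
  \int\btau:\bd\,dt\ge0 \qquad \text{for every cycle.}
\end{equation*}
\end{defn}

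\begin{rem}
This is Il'yushin's postulate~\cite{Ily} inside the elastic domain $\mathcal{O}$, which may be as thin as we like. Every hyper-elastic material satisfies it. The initial stress is arbitrary because, in applications, it results from prior inelastic flow. The inequality is stronger than the existence of an energy depending on the stress. For instance, with constant moduli and any co-rotational rate, $\btau:\bd$ is the time derivative of $\frac12\btau:\bH^{-1}\btau$, yet this quantity need not return to its initial value after a cycle.
\end{rem}

\section{The manifold of metrics at a particle}
\label{sec:geometry}

\subsection{Rates as covariant derivatives}

Let $\MM$ be the six-dimensional manifold of positive definite matrices $\gamma$. Given $\bF$ with $\bF^t\bF=\gamma$, we identify a tangent vector $\dot\gamma$ and a covector $\vartheta$ with the elements
\begin{equation*}
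  \bd=\tfrac12\bF^{-t}\dot\gamma\,\bF^{-1}, \qquad \btau=2\,\bF\vartheta\,\bF^t
\end{equation*}
of $\Sym$, so that $\btau:\bd=\vartheta:\dot\gamma$. Another choice of $\bF$ conjugates them by a rotation. In these variables, \eqref{eq:law} becomes
\begin{equation}\label{eq:law-body}
  \dot\vartheta+\Lambda(p,\dot p)\,\vartheta=h(\gamma,\vartheta)\,\dot\gamma .
\end{equation}
Here $\Lambda$ is smooth and linear in $\dot p$, and $h$ depends on $\bF$ only through $\gamma$ because $\bH$ is isotropic. The rate is local and objective if and only if $\Lambda(p,\dot p)=\Gamma_\gamma(\dot\gamma)$, that is, if and only if the left-hand side of~\eqref{eq:law-body} is a covariant derivative $D$ on $T^\star\MM$. This is the pointwise form of the correspondence in~\cite[Sections 6 and 7]{KD}.

The group $\SL(3)$ acts on $\MM$ by $\gamma\mapsto G^t\gamma G$. This amounts to the change of reference $\bF\mapsto\bF G$, which leaves $\rho$, $\bd$ and $\btau$ unchanged. An object preserved by this action will be called \emph{invariant}. Thus $h$ is invariant, and \emph{$D$ is invariant if and only if the rate is intrinsic}. The orbits are the level sets $\Sigma$ of $v$. They are connected, and their tangent vectors are the deviators.

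\subsection{The elastic metric}

The moduli at zero stress define an invariant Riemannian metric on $\MM$,
\begin{equation*}
  g(X,Y):=2\mu\,X^D:Y^D+\kappa\,(\tr X)(\tr Y).
\end{equation*}
We denote by $\nabla$ its Levi-Civita derivative and by $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ its curvature. From now on, brackets are commutators of matrices or of endomorphisms. We set
\begin{equation*}
  \ad_\Omega Z:=[\Omega,Z], \qquad (X\wedge Y)Z:=g(Y,Z)X-g(X,Z)Y .
\end{equation*}

On each orbit $\Sigma\simeq\SL(3)/\SO(3)$, the metric $g$ is a constant multiple of Roug\'ee's metric. Its Levi-Civita derivative $\nabla^\Sigma$ is therefore the Zaremba--Jaumann rate, and its curvature is $R^\Sigma(X,Y)=-\ad_{[X,Y]}$; see~\cite{Rou} or~\cite[Sections 4 and 8.3]{KD}. In particular, the symmetric cubic form on deviators
\begin{equation*}
  C(X,Y,Z):=g(\{X,Y\},Z)=4\mu\tr(XYZ)
\end{equation*}
is parallel for $\nabla^\Sigma$.

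The metric $g$ is a warped product of a line with $\SL(3)/\SO(3)$, with warping function $\sqrt{2\mu}$. Let $e=\bI/(3\sqrt\kappa)$ be the unit normal to the orbits, and $\phi:=e(\log\sqrt\mu)$. The standard formulas for warped products~\cite[Chapter 7]{ONe} give, for $X$ and $Y$ tangent to the orbits,
\begin{gather}
  \nabla_XY=\nabla^\Sigma_XY-\phi\,g(X,Y)\,e, \qquad \nabla_Xe=\phi X, \qquad \nabla_ee=0, \label{eq:warped}\\
  R(X,Y)=-\ad_{[X,Y]}-\phi^2\,X\wedge Y . \label{eq:curvature}
\end{gather}
Both sides of~\eqref{eq:curvature} are endomorphisms of the whole tangent space, which vanish on $e$.

\section{Consequences of the work inequality}
\label{sec:work}

We begin by showing that the work inequality produces a covariant derivative on $\MM$ and a family of potentials.

\begin{prop}\label{prop:potentials}
If~\eqref{eq:law} satisfies the work inequality, then the rate is local and objective. Moreover, for each state $(p_0,\vartheta_0)$, there is a smooth function $W$, defined near $\gamma_0=\gamma(p_0)$ in $\MM$, such that
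\begin{equation}\label{eq:potential}
  D_X\rd W=h(\gamma,\rd W)X \quad\text{for all } X, \qquad \rd W(\gamma_0)=\vartheta_0 .
\end{equation}
\end{prop}

The proof is carried out in finite dimension. A \emph{slice} is a finite-dimensional subspace $\mathcal{S}$ of $\mathrm{C}^\infty(\body,\RR^3)$ which is stable under left multiplication by constant matrices. Every finite set is contained in a slice, and $p\mapsto\gamma$ is a submersion on $\mathcal{S}\cap\Emb$. The next lemma adapts a classical argument on work in cycles; compare~\cite{Ber}.

\begin{lem}\label{lem:cycles}
Assume the work inequality, and let $(p_0,\vartheta_0)$ be a state with $p_0$ in a slice $\mathcal{S}$. On a ball of $\mathcal{S}$ centred at $p_0$, there is a smooth mapping $p\mapsto\vartheta(p)$, with $\vartheta(p_0)=\vartheta_0$, which solves~\eqref{eq:law-body} along every path. The one-form $\vartheta(p):\rd\gamma$ is exact.
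\end{lem}

\begin{proof}
A process run backwards is a process, and has the opposite work. Hence every cycle has zero work.

Consider a cycle which leads from $(p_0,\vartheta_0)$ to $(p_0,\vartheta_1)$. Let $\sigma$ be a short segment issuing from $p_0$, and let $w_i(\sigma)$ be the work along $\sigma$ when the initial stress is $\vartheta_i$. Start from the state obtained by following $\sigma$ from $(p_0,\vartheta_0)$, go back along $\sigma$, perform the cycle, and follow $\sigma$ again. This is a cycle, so $w_0(\sigma)=w_1(\sigma)$. Differentiating with respect to the length of $\sigma$, we get $(\vartheta_1-\vartheta_0):\rd\gamma=0$ at $p_0$. Since $\gamma$ is a submersion, $\vartheta_1=\vartheta_0$.

Define $\vartheta(p)$ by solving~\eqref{eq:law-body} along the segment $[p_0,p]$. If the ball is small, the solution exists along every triangle $p_0\,p\,p_1$ contained in it. By the above, it returns to $\vartheta_0$, and its work is zero. Therefore the law carries $\vartheta(p)$ to $\vartheta(p_1)$ along $[p,p_1]$. Since~\eqref{eq:law-body} is linear in $\dot p$, it follows that $\vartheta(p)$ solves it along every path. Finally, the work along $[p_0,p]$ is a primitive of $\vartheta(p):\rd\gamma$.
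\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:potentials}]
A primitive of $\vartheta(p):\rd\gamma$ is locally constant on the fibres of the submersion $\gamma$. Near $p_0$, it is thus of the form $W(\gamma(p))$, and $\vartheta(p)=\rd W(\gamma(p))$. For $V\in\mathcal{S}$, let $\delta\gamma$ be the corresponding variation of $\gamma$. Then~\eqref{eq:law-body} reads
\begin{equation}\label{eq:Lambda}
  \Lambda(p,V)\,\rd W(\gamma)=h(\gamma,\rd W(\gamma))\,\delta\gamma-\partial^2W(\gamma)\,\delta\gamma .
\end{equation}
On the fibre through $p_0$, we have $\rd W(\gamma)=\vartheta_0$, and the right-hand side depends only on $\delta\gamma$. Let $\vartheta_0$ run through a basis of small covectors, and recall that $\mathcal{S}$ is arbitrary. We obtain $\Lambda(p,V)=\Gamma_p(\delta\gamma)$, where $\Gamma_p$ is locally constant along the fibres of $\gamma$ in each slice.

Now take two embeddings with the same metric $\gamma_0$ at the particle. They are joined in $\Emb$ by a polygonal path $p(t)$, which lies in a slice. Write the polar decomposition $\bF(t)=Q(t)\gamma(t)^{1/2}$. The path $Q(t)\gamma_0^{1/2}\bF(t)^{-1}p(t)$ has the same endpoints, and stays in the slice and in the fibre over $\gamma_0$. Hence $\Gamma_p$ depends only on $\gamma$. The rate is thus local and objective, and~\eqref{eq:Lambda} is~\eqref{eq:potential}.
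\end{proof}

We next write the integrability conditions of~\eqref{eq:potential}. In terms of the gradient $y=g^{-1}\rd W$, this equation takes the form
\begin{equation}\label{eq:Taylor}
  \nabla_Xy=X+K_Xy+\tfrac12T_X(y,y)+O(|y|^3), \qquad K=\nabla-g^{-1}Dg+N .
\end{equation}
Here $N$ and $T$ are the first and second derivatives at $y=0$ of $y\mapsto g^{-1}h(\gamma,gy)$. They are invariant tensor fields, which vanish for a Hooke tensor. For a given $\bH$, the tensor field $K$ determines the rate, and \emph{the rate is intrinsic if and only if $K$ is invariant}. We set
\begin{equation*}
  K(X,Y,Z):=g(K_XY,Z), \qquad \rd^\nabla K(X,Y):=(\nabla_XK)_Y-(\nabla_YK)_X .
\end{equation*}

\begin{lem}\label{lem:structure}
Under the work inequality, the cubic form $K$ is totally symmetric and $\rd^\nabla K$ is invariant. For a Hooke tensor, we have moreover
\begin{equation}\label{eq:Gauss}
  \rd^\nabla K=0, \qquad [K_X,K_Y]=-R(X,Y).
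\end{equation}
\end{lem}

\begin{proof}
At a given point, every small vector $y$ is the value of a gradient field which solves~\eqref{eq:Taylor}. Since $g(\nabla_Xy,Z)$ is symmetric in $X$ and $Z$, so is $K(X,y,Z)$. Differentiating~\eqref{eq:Taylor} once more and skew-symmetrizing, we obtain
\begin{multline*}
  R(X,Y)y=K_YX-K_XY+\rd^\nabla K(X,Y)\,y-[K_X,K_Y]\,y\\
  +T_Y(X,y)-T_X(Y,y)+O(|y|^2).
\end{multline*}
The terms of order zero give $K_XY=K_YX$, so $K$ is totally symmetric. The terms of order one give
\begin{equation*}
  \rd^\nabla K(X,Y)-\big([K_X,K_Y]+R(X,Y)\big)=T_X(Y,\cdot)-T_Y(X,\cdot).
\end{equation*}
The first endomorphism on the left is self-adjoint, and the one in parentheses is skew-adjoint. The right-hand side is invariant, and vanishes for a Hooke tensor. The lemma follows by separating the two parts.
\end{proof}

\section{A rigidity theorem for hypo-elastic laws}
\label{sec:rigidity}

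We can now state our first main result.

\begin{thm}\label{thm:rigidity}
Let $\bH$ be any hypo-elasticity tensor and $d/dt$ any stress rate. If the law~\eqref{eq:law} satisfies the work inequality, then the rate is intrinsic. Moreover, near each unstressed state, with metric $\gamma_0$ and density $\rho_0$, the law integrates into a hyper-elastic law whose energy is of the form
\begin{equation*}
  W=w(\rho_0,\bb_e), \qquad \bb_e:=\bF\gamma_0^{-1}\bF^t,
\end{equation*}
where the function $w$ is isotropic and does not depend on $\gamma_0$.
\end{thm}

\begin{rem}\label{rem:Noll}
Every intrinsic rate does occur. Let $w(\rho_0,\bb_e)$ be a smooth family of isotropic energies, with zero stress and positive moduli at $\bb_e=\bI$. The mapping $(\rho_0,\bb_e)\mapsto(\rho,\btau)$ is invertible near $\bb_e=\bI$, and $\bb_e^{\Ja}=\{\bd,\bb_e\}$. Any intrinsic rate of $\btau$ is therefore of the form $\bH(\rho,\btau)\bd$. This observation goes back to Noll~\cite{Nol}.
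\end{rem}

The proof relies on the following lemma, in which the dimension three is essential.

\begin{lem}\label{lem:Codazzi}
Every totally symmetric cubic form $K$ on $(\MM,g)$ such that $\rd^\nabla K=0$ is invariant. More precisely, there are functions $a$, $b$, $c$ of $v$ such that, for all deviators $X$ and $Y$,
\begin{equation}\label{eq:K}
  K_XY=a\,\{X,Y\}^D+b\,g(X,Y)\,e, \qquad K_Xe=b\,X, \qquad K_ee=c\,e .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: axial symmetry.} Applying $\rd^\nabla$ to the equation $\rd^\nabla K=0$ gives
\begin{equation*}
  \sum_{\mathrm{cyclic}}[R(X,Y),K_Z]=0 .
\end{equation*}
Take three deviators and insert~\eqref{eq:curvature}. The terms in $\phi^2$ cancel by~\eqref{eq:wedge}, and there remains
\begin{equation}\label{eq:Bianchi}
  [\ad_{[X,Y]},K_Z]+[\ad_{[Y,Z]},K_X]+[\ad_{[Z,X]},K_Y]=0 .
\end{equation}
Let $(n_1,n_2,n)$ be an orthonormal basis of $\RR^3$, and choose
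\begin{equation*}
  X=n_1\otimes n_1-n_2\otimes n_2, \qquad Y=n_1\otimes n_2+n_2\otimes n_1, \qquad Z=U_n:=n\otimes n-\tfrac13\bI .
\end{equation*}
Then $U_n$ commutes with $X$ and $Y$, whereas $\Omega=[X,Y]=2(n_1\otimes n_2-n_2\otimes n_1)$ generates the rotations about $n$. By~\eqref{eq:Bianchi}, $K_{U_n}$ commutes with $\ad_\Omega$. It thus preserves the kernel of $\ad_\Omega$, which is the plane spanned by $U_n$ and $e$.

\emph{Step 2: the form of $K$ at a point.} When $n$ moves on the unit sphere, $\dot U_n$ is orthogonal to $U_n$ and to $e$. By step 1, $K(U_n,U_n,\dot U_n)=K(U_n,e,\dot U_n)=0$. Hence $K(U_n,U_n,U_n)$ and $K(U_n,U_n,e)$ do not depend on $n$. Using step 1 again, we find numbers $\alpha$ and $b$, independent of $n$, such that
\begin{equation*}
  K(U_n,U_n,Y)=\alpha\,g(U_n,Y), \qquad K(U_n,e,Y)=b\,g(U_n,Y)
\end{equation*}
for every deviator $Y$. Since $\{U_n,U_n\}^D=\frac23U_n$, the form $K-aC$, with $a=3\alpha/2$, vanishes on all triples $(U_n,U_n,Y)$. Every deviator can be written $X=x_1U_{n_1}+x_2U_{n_2}$, where $n_1$ and $n_2$ are two of its principal directions. In the expansion of $(K-aC)(X,X,X)$, each term contains $U_{n_1}$ or $U_{n_2}$ twice, and is therefore zero. We conclude that, on deviators,
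\begin{equation*}
  K(X,Y,Z)=a\,C(X,Y,Z), \qquad K(X,Y,e)=b\,g(X,Y).
\end{equation*}
We write the remaining components as $K(X,e,e)=g(\ell,X)$ and $K(e,e,e)=c$. At this stage $a$, $b$, $c$ are smooth functions on $\MM$, and $\ell$ is a vector field tangent to the orbits.

\emph{Step 3: the field $\ell$ vanishes.} The hypothesis means that $\nabla K$ is totally symmetric. By~\eqref{eq:warped}, for deviators $X$ and $Y$,
\begin{align*}
  (\nabla_XK)(Y,e,e)&=g(\nabla^\Sigma_X\ell,Y)+\phi\,(c-2b)\,g(X,Y),\\
  (\nabla_eK)(X,Y,e)&=e(b)\,g(X,Y).
\end{align*}
Hence $\nabla^\Sigma_X\ell=fX$ for some function $f$, and thus
\begin{equation*}
  -[[X,Y],\ell]=R^\Sigma(X,Y)\ell=X(f)\,Y-Y(f)\,X .
\end{equation*}
Each non-zero deviator $X$ commutes with a deviator $Y$ which is not proportional to it. This gives $X(f)=0$. Then $\ell$ commutes with all the matrices $[X,Y]$, which span $\mathfrak{so}(3)$. Being a deviator, $\ell$ is zero.

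\emph{Step 4: the coefficients depend only on $v$.} As $\ell=0$, we have
\begin{equation*}
  X(c)=(\nabla_XK)(e,e,e)=(\nabla_eK)(X,e,e)=0
\end{equation*}
for every deviator $X$. Moreover, for deviators $X$, $Y$, $Z$,
\begin{align*}
  (\nabla_XK)(Y,Z,e)&=X(b)\,g(Y,Z)-\phi\,a\,C(X,Y,Z),\\
  (\nabla_XK)(Y,Z,Z)&=X(a)\,C(Y,Z,Z)+\phi\,b\,\big(g(X,Y)g(Z,Z)+2g(X,Z)g(Y,Z)\big).
\end{align*}
Both expressions are symmetric in $X$ and $Y$, and so are the terms containing $\phi$. Taking $Z=U_n$, we see that the restrictions of $\rd b$ and $\rd a$ to $\Sigma$ are proportional to $g(U_n,\cdot)$ for every $n$. They therefore vanish, and the orbits are connected.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:rigidity}]
By proposition~\ref{prop:potentials}, the rate is local and objective. Let $K$ be defined by~\eqref{eq:Taylor}. Each $\xi\in\mathfrak{sl}(3)$ induces a Killing field of $g$, whose Lie derivative $\Lie_\xi$ commutes with $\nabla$. By lemma~\ref{lem:structure}, the form $\Lie_\xi K$ is totally symmetric and
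\begin{equation*}
  \rd^\nabla(\Lie_\xi K)=\Lie_\xi(\rd^\nabla K)=0 .
\end{equation*}
By lemma~\ref{lem:Codazzi}, $\Lie_\xi K$ is invariant. Thus $\Lie_\eta\Lie_\xi K=0$ for all $\xi$ and $\eta$, and hence $\Lie_{[\xi,\eta]}K=0$. Commutators span $\mathfrak{sl}(3)$ and $\SL(3)$ is connected, so $K$ is invariant. The rate is therefore intrinsic.

Let $W_{\gamma_0}$ be the germ of the solution of~\eqref{eq:potential} which vanishes at $\gamma_0$ together with its differential. It is unique, because~\eqref{eq:potential} is an ordinary differential equation along each path. Since $D$ and $h$ are invariant, we have $W_{G^t\gamma_0G}(G^t\gamma G)=W_{\gamma_0}(\gamma)$ for $G\in\SL(3)$. Hence $W_{\gamma_0}(\gamma)$ depends only on $\det\gamma_0$ and on the eigenvalues of $\gamma_0^{-1}\gamma$, which are those of $\bb_e$.
\end{proof}

\begin{rem}
For a local objective rate, the argument is local on $\MM$. In every open set where some $\Lie_\xi D$ is not zero, there are cycles with negative work and arbitrarily small stress.
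\end{rem}

\section{The four rates of Hooke's law}
\label{sec:four}

In this section, $\bH$ is a Hooke tensor with moduli $\mu(v)$ and $\kappa(v)$. The quadratic equation
\begin{equation}\label{eq:k}
  2\mu\,k^2-3\mu'\,k-3\kappa=0
\end{equation}
has one positive and one negative root, both smooth in $v$. For each root $k$ and each sign $\epsilon=\pm1$, we define an invertible isotropic tensor $\bA$ and an intrinsic rate by
\begin{equation}\label{eq:rate}
  \bA X:=\epsilon X^D+\frac k3(\tr X)\,\bI, \qquad
  \frac{d_{\bA}\btau}{dt}:=\bA\Big((\bA^{-1}\btau)^{\Ja}-\{\bA\bd,\bA^{-1}\btau\}\Big).
\end{equation}
In expanded form,
\begin{equation}\label{eq:expanded}
\begin{aligned}
  \frac{d_{\bA}\btau}{dt}=\btau^{\Ja}&-\epsilon\,\{\bd^D,\btau^D\}^D-\frac{2}{3k}(\tr\btau)\,\bd^D\\
  &-\frac{2k}{3}\big((\tr\bd)\,\btau+(\btau^D:\bd^D)\,\bI\big)-\frac{k'}{3k}(\tr\bd)(\tr\btau)\,\bI .
\end{aligned}
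\end{equation}
Both $\epsilon$ and $k$ can be read off the first line, so these four rates are distinct.

\begin{thm}\label{thm:four}
Hooke's law $d\btau/dt=\bH\bd$ satisfies the work inequality if and only if the stress rate is one of the four rates~\eqref{eq:rate}. In that case, it integrates from every initial state, however large the stress, into a hyper-elastic law defined on all of $\MM$.
\end{thm}

\begin{rem}
The theorem also covers Hooke's law written for the Cauchy stress $\rho\btau$. Indeed, $\btau\mapsto\rho^{-1}d(\rho\btau)/dt$ is a stress rate and $\bH/\rho$ is a Hooke tensor.
\end{rem}

\begin{proof}
Consider first one of the rates~\eqref{eq:rate}. Let $\bar\bF=(\det\bF)^{-1/3}\bF$, and set $\bar\bF_\epsilon=\bar\bF$ if $\epsilon=1$ and $\bar\bF_\epsilon=\bar\bF^{-t}$ if $\epsilon=-1$. Then $\dot{\bar\bF}_\epsilon=(\epsilon\bd^D+\bw)\bar\bF_\epsilon$. Choose $f(v)>0$ with $f'=\frac23kf$. Given a constant matrix $\bM\in\Sym$, define
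\begin{equation}\label{eq:solution}
  \bbeta:=f(v)\,\bar\bF_\epsilon\,\bM\,\bar\bF_\epsilon^{\,t}, \qquad \btau:=\bA(\bbeta-\mu\bI).
\end{equation}
We have $\bbeta^{\Ja}=\{\bA\bd,\bbeta\}$, and hence
\begin{equation*}
  \frac{d_{\bA}\btau}{dt}=\bA\big(2\mu\,\bA\bd-\mu'(\tr\bd)\,\bI\big)
  =2\mu\,\bd^D+\Big(\frac23\mu k^2-\mu'k\Big)(\tr\bd)\,\bI=\bH\bd
\end{equation*}
by~\eqref{eq:k}. Every initial stress is obtained for exactly one $\bM$, so~\eqref{eq:solution} is the general solution. Its power is
\begin{equation}\label{eq:energy}
  \btau:\bd=(\bbeta-\mu\bI):\bA\bd=\dot W, \qquad W:=\frac12\tr\bbeta-\int^v\mu k\,dv .
\end{equation}
Since $W$ is a function of $\gamma$, the law is hyper-elastic and every cycle has zero work.

Conversely, assume the work inequality. By proposition~\ref{prop:potentials} and lemmas~\ref{lem:structure} and~\ref{lem:Codazzi}, the rate is determined by a form $K$ of the type~\eqref{eq:K}, which satisfies~\eqref{eq:Gauss}. For deviators $X$, $Y$, $Z$, formula~\eqref{eq:Jordan} gives
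\begin{equation*}
  [K_X,K_Y]Z=a^2\ad_{[X,Y]}Z+\Big(b^2-\frac{2a^2}{3\mu}\Big)(X\wedge Y)Z .
\end{equation*}
By~\eqref{eq:curvature}, this must be equal to $\ad_{[X,Y]}Z+\phi^2(X\wedge Y)Z$. Taking first $X$ and $Y$ independent and commuting, and then not commuting, we obtain
\begin{equation}\label{eq:ab}
  b^2=\phi^2+\frac{2a^2}{3\mu}, \qquad a^2=1 .
\end{equation}
The continuous functions $a$ and $b$ thus never vanish, and each is determined up to a global sign. Finally, the equation
\begin{equation*}
  b\,(c-b)\,X=[K_X,K_e]\,e=-R(X,e)\,e
\end{equation*}
determines $c$. At most four rates therefore satisfy the work inequality, and we have already found four.
\end{proof}

\begin{rem}\label{rem:sharp}
The following three weaker problems have infinitely many solutions.
\begin{enumerate}
\item \emph{A single unstressed state.} Let $W$ be any function on $\MM$ with a single critical point $\gamma_0$, where its Hessian is $g$. In linear coordinates, $\partial_{ij}W-g_{ij}=\Gamma_{ij}^l\,\partial_lW$ for some smooth functions $\Gamma_{ij}^l$. This follows from Hadamard's lemma near $\gamma_0$, and from a partition of unity. Hence \emph{every} such hyper-elastic law solves Hooke's law for some objective rate. The logarithmic rate does this for Hencky's energy.
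\item \emph{Path independence without a condition on work.} Let $\nabla^0$ be the flat derivative of any global chart of $\MM$. The equation $\nabla^0_Xy=X$ is integrable for all initial data, and it is Hooke's law for $D=g\nabla^0g^{-1}$.
\item \emph{Dimension two.} For constant moduli, $\MM$ is then the product of a line and a hyperbolic plane. Up to a constant, the metric of the latter is the Hessian of $-\log(x_2-x_1^2/2)$. This gives a rate which satisfies the work inequality, with $K\neq0$ on deviators. It is not intrinsic, since no non-zero cubic form on a plane is rotation-invariant. Its images under $\SL(2)$ form a continuous family.
\end{enumerate}
\end{rem}

In metal plasticity, the unstressed states which occur all have essentially the same density. Testing only these states does not enlarge the list.

\begin{prop}\label{prop:isochoric}
Consider Hooke's law, for all stresses, with a local objective rate, and fix a density $\rho_0$. Assume that the work is non-negative in those cycles whose initial state can be reached by a process from an unstressed state of density $\rho_0$. Then the rate is one of the four rates~\eqref{eq:rate}.
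\end{prop}

\begin{proof}
Let $\Sigma$ be the orbit of density $\rho_0$. Paths in $\MM$ lift to homogeneous motions with $\bF=\gamma^{1/2}$. The law is linear, so it can be solved along all of them, and the proof of lemma~\ref{lem:cycles} only involves states which can be reached from the initial one. For each $\gamma\in\Sigma$, we thus obtain a function $W_\gamma$ on $\MM$ with $D\,\rd W_\gamma=g$ and $\rd W_\gamma(\gamma)=0$.

Let $\mathcal{V}$ be the space of exact one-forms on $\MM$ which are parallel for $D$. Its elements are determined by their value at one point. If $\dim\mathcal{V}=6$, every state lies on an exact solution. The full work inequality then holds, and theorem~\ref{thm:four} applies.

Suppose that $\dim\mathcal{V}\le5$. Let $\gamma(s)$ be a curve in $\Sigma$, starting from $\gamma$ with velocity $X$. The form $\rd W_\gamma-\rd W_{\gamma(s)}$ belongs to $\mathcal{V}$. Its value is $s\,g(X,\cdot)+o(s)$ at $\gamma(s)$, hence also at $\gamma$. The values at $\gamma$ of the elements of $\mathcal{V}$ therefore fill the five-dimensional space $g(T_\gamma\Sigma,\cdot)$. So $\mathcal{V}$ has a basis $\rd E_1,\dots,\rd E_5$, and the $E_i$ are local coordinates on $\Sigma$.

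Fix $\gamma_0\in\Sigma$. Each $W_\gamma$ differs from $W_{\gamma_0}$ by an affine function of the $E_i$, and has a critical point at $\gamma$ with Hessian $g$. Hence the metric of $\Sigma$ is the Hessian of $W_{\gamma_0}$ in the coordinates $E_i$. Adding affine functions to $W_{\gamma_0}$, we get a local potential through every covector of $\Sigma$. The proofs of lemma~\ref{lem:structure} and of steps 1 and 2 of lemma~\ref{lem:Codazzi} now apply on $\Sigma$ itself, with $e$ deleted. They yield $K_XY=a\{X,Y\}^D$ with $[K_X,K_Y]=\ad_{[X,Y]}$. This is~\eqref{eq:ab} with $b=\phi=0$, which is impossible.
\end{proof}

\section{Constant moduli: ellipticity and plasticity}
\label{sec:constant}

We now assume that $\mu$ and $\kappa$ are constant, and denote the Poisson ratio by $\nu\in(-1,1/2)$. Equation~\eqref{eq:k} becomes
\begin{equation*}
  k^2=\frac{3\kappa}{2\mu}=\frac{1+\nu}{1-2\nu}, \qquad\text{that is,}\qquad \bH=2\mu\,\bA^2 .
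\end{equation*}

\subsection{Strong ellipticity}

In this subsection, $\bF$ is the deformation gradient from an unstressed state and $J=\det\bF$. Then $\bbeta=\mu J^{2k/3}\bar\bF_\epsilon\bar\bF_\epsilon^{\,t}$, and the energy~\eqref{eq:energy} is, up to a constant,
\begin{equation}\label{eq:W}
  W=\frac\mu2\big(J^m|\bZ|^2-3\big)-\mu k\log J, \qquad
  (\bZ,m)=
  \begin{cases}
    \big(\bF,\ \frac23(k-1)\big) & \text{if } \epsilon=1,\\[2pt]
    \big(\cof\bF,\ \frac23(k-2)\big) & \text{if } \epsilon=-1 .
  \end{cases}
\end{equation}
Recall that $W$ is \emph{rank-one convex} (respectively \emph{strongly elliptic}) if its second derivative along each rank-one line is non-negative (respectively positive) wherever $J>0$. It is \emph{polyconvex} if it is a convex function of $(\bF,\cof\bF,J)$~\cite{Bal}. Strong ellipticity means that all wave speeds are real and non-zero at every deformation. Hencky's energy, which results from the logarithmic rate, does not have this property~\cite{BXM01}.

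\begin{thm}\label{thm:elliptic}
The energy~\eqref{eq:W} is polyconvex and strongly elliptic if
\begin{equation*}
  \epsilon=1 \ \text{ and } \ 0<k\le1, \qquad\text{or}\qquad \epsilon=-1 \ \text{ and } \ \tfrac12\le k\le2 .
\end{equation*}
In all other cases, it is not rank-one convex. Consequently, for $0<\nu\le1/3$, there is exactly one stress rate for which Hooke's law satisfies the work inequality and has a strongly elliptic energy. It is given by
\begin{equation*}
  \epsilon=-1, \qquad k=\sqrt{\frac{1+\nu}{1-2\nu}} .
\end{equation*}
For $\nu>1/3$, there is none.
\end{thm}

\begin{proof}
Regard $W$ as a function of two independent variables $\bZ$ and $J>0$, as in~\cite{HN}. Its second derivative along a straight line is, with $u=\dot J/J$,
\begin{equation}\label{eq:second}
  \ddot W=\frac\mu2J^m\Big(2\,|\dot\bZ+mu\bZ|^2-m(m+1)\,u^2|\bZ|^2\Big)+\mu k\,u^2 .
\end{equation}
This formula holds in particular along rank-one lines, on which $\bF$, $\cof\bF$ and $J$ are affine. The conditions of the theorem say that $k>0$ and $-1\le m\le0$. They imply $\ddot W\ge0$, hence polyconvexity. Equality requires $\dot J=0$ and $\dot\bZ=0$, and thus $\dot\bF=0$, since $\cof\bF=J\bF^{-t}$. This proves strong ellipticity.

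Suppose that $k<0$. Take $\bF=r\bI$ and $\dot\bF=r\,n\otimes n$, with $|n|=1$, so that $u=1$. The first term of~\eqref{eq:second} is homogeneous of degree $2k$ in $r$. Hence $\ddot W\to\mu k<0$ as $r\to\infty$.

Suppose that $m(m+1)>0$. Consider the matrices with columns $(1,0,0)$, $(0,1,0)$ and $(x,0,z)$, where $z>0$. Any two of them differ by a matrix of rank one. For both values of $\epsilon$, we have on this half-plane $W=\frac\mu2z^mx^2+\psi(z)$, for some function $\psi$. At the point $(x,1)$, the second derivative in the direction $(-mx,1)$ is $-\frac\mu2m(m+1)x^2+\psi_{zz}(1)$, which is negative for large $x$.

Finally, $0<\nu\le1/3$ is equivalent to $1<|k|\le2$, and $\nu>1/3$ to $|k|>2$. The last assertions follow from theorem~\ref{thm:four}.
\end{proof}

\begin{rem}
The restriction $\nu\le1/3$ is due to the moduli being constant. For $r>0$, take $\mu$ proportional to $\rho^r$ and $\lambda=r\mu$. Then $k=1$ solves~\eqref{eq:k}, and for $\epsilon=1$ the energy is $\mu_0(\frac12|\bF|^2+J^{-r}/r)$, where $\mu_0$ is the value of $\mu$ in the unstressed state. This is the familiar polyconvex Blatz--Ko energy, and every $\nu>0$ occurs.
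\end{rem}

\subsection{The Prandtl--Reuss equations}

With any of the four rates, the additive formulation of plasticity becomes a hyper-elastic formulation with a plastic metric, as in multiplicative plasticity. Consider the equations
\begin{equation}\label{eq:PR}
  \frac{d_{\bA}\btau}{dt}=\bH(\bd-\bd^p), \qquad \bd^p=\zeta\,\btau^D,
\end{equation}
where the plastic multiplier $\zeta(t)\ge0$ is piecewise continuous.

\begin{prop}\label{prop:plastic}
For a solution of~\eqref{eq:PR} which starts from an unstressed state, the tensor $\bbeta:=\mu\bI+\bA^{-1}\btau$ remains positive definite. Define $\bb_e$ by $\bbeta=\mu\exp(\bA\log\bb_e)$. Then $\btau$ is the stress of the energy~\eqref{eq:W} at the left Cauchy--Green tensor $\bb_e$, and the plastic metric $\gamma_p:=\bF^t\bb_e^{-1}\bF$ is constant on each interval where $\zeta=0$. Moreover, the dissipation is non-negative:
\begin{equation*}
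  \mathcal{D}:=\btau:\bd-\frac{d}{dt}W(\bb_e)=\zeta\mu^2\Big(\frac13\tr\bbeta\,\tr\bbeta^{-1}-3\Big)\ge0 .
\end{equation*}
\end{prop}

\begin{proof}
Since $\bH=2\mu\bA^2$ and $\bA\btau^D=\bbeta^D$, equation~\eqref{eq:PR} reads
\begin{equation*}
  \bbeta^{\Ja}=\{\bA\bd,\bbeta\}-2\mu\zeta\,\bbeta^D .
\end{equation*}
We work first on the maximal interval where $\bbeta$ is positive definite. The relations between $\bb_e$, $\bbeta$ and $\btau$ are those of the solution~\eqref{eq:solution} which is unstressed at $\gamma_p$. This identifies the stress and shows, by uniqueness, that $\gamma_p$ is constant while $\zeta=0$. In terms of $\bbeta$,
\begin{equation*}
  W=\tfrac12\tr(\bbeta-\mu\bI)-\tfrac\mu2\log\det(\bbeta/\mu).
\end{equation*}
Therefore
\begin{equation*}
  \dot W=\tfrac12(\bI-\mu\bbeta^{-1}):\bbeta^{\Ja}=\btau:\bd+\zeta\mu^2\,\bbeta^{-1}:\bbeta^D .
\end{equation*}
This is the stated formula, and $\tr\bbeta\,\tr\bbeta^{-1}\ge9$ by the Cauchy--Schwarz inequality. In particular, $W$ is bounded above on bounded time intervals. As $W\to+\infty$ when $\det\bbeta\to0$, the tensor $\bbeta$ never degenerates.
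\end{proof}

\begin{rem}
The same computation gives $\frac{d}{dt}\log\sqrt{\det\gamma_p}=-\mathcal{D}/(k\mu)$. The plastic volume is thus not exactly constant. Its relative change is of the order of the dissipated energy divided by the shear modulus.
\end{rem}

\section{The classical objective rates}
\label{sec:classical}

We finally apply our results to the rates surveyed in~\cite[Section 8]{KD}, using the operator $L$ of definition~\ref{def:rate}.

\subsection{Co-rotational rates}

For a co-rotational rate with spin $\bw+\Upsilon$, we have $L\btau=-[\Upsilon,\btau]$, and $L$ determines the skew-symmetric matrix $\Upsilon$. If the rate is intrinsic, $\Upsilon$ is an isotropic function of $\bd$. It then commutes with the half-turns about the principal axes of $\bd$, and is zero. So the Zaremba--Jaumann rate is the only intrinsic co-rotational rate. By theorem~\ref{thm:rigidity}, the Green--Naghdi rate~\cite{GN}, the logarithmic rate~\cite{XBM97}, and all smooth co-rotational rates~\cite{XBM98} with $\Upsilon\neq0$ violate the work inequality \emph{for every hypo-elasticity tensor}.

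The Zaremba--Jaumann rate violates it for every Hooke tensor, by~\eqref{eq:expanded}. The kinetic logarithmic rate of~\cite{JF} has a spin which depends on the stress. In our terms, it is the Zaremba--Jaumann rate with a stress-dependent tensor $\bH$, as in remark~\ref{rem:Noll}.

\subsection{Hill and Marsden--Hughes rates}

These rates~\cite{Hil,KD} are intrinsic, with
\begin{equation*}
  L\btau=-m_1\{\bd,\btau\}-2m_2(\tr\bd)\,\btau .
\end{equation*}
Comparing with~\eqref{eq:expanded}, we find successively $m_1=\epsilon$, $k=\epsilon$ and $m_2=0$. Only the upper and lower Oldroyd rates~\cite{Old} remain, and~\eqref{eq:k} becomes $\lambda=-\epsilon\mu'$. For $\epsilon=1$, this is the relation satisfied by the moduli of Simo and Pister's model~\cite{SP}. For constant moduli, it forces $\lambda=0$.

\subsection{Fiala rate}

This rate~\cite{Fia} is intrinsic, with
\begin{equation*}
  L\btau=\tfrac12\big((\tr\btau)\,\bd-(\tr\bd)\,\btau-(\btau:\bd)\,\bI\big).
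\end{equation*}
When $\bd$ and $\btau$ are deviators, $L\btau$ is spherical, which is not the case in~\eqref{eq:expanded}. It thus violates the work inequality for every Hooke tensor.

\section{Conclusion}

Objectivity allows any covariant derivative on the manifold of metrics to serve as a stress rate. We have shown that elasticity removes almost all of this freedom, once it is required for every small initial stress. For a general hypo-elasticity tensor, only the intrinsic rates survive. Invariance under isochoric changes of reference, used as a criterion in~\cite{SI}, is thus a consequence of the work inequality for these laws. For Hooke's law, four rates survive. For constant moduli and $0<\nu\le1/3$, strong ellipticity selects one of them, which differs from the Zaremba--Jaumann rate by an explicit bilinear term.

Two classes of laws lie outside these results: those whose rate acts non-locally on the stress itself, and those whose stiffness depends on further tensor variables, as in anisotropic materials.

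\appendix

\section{Two algebraic identities}

\begin{lem}
Let $K$ be a totally symmetric cubic form on a Euclidean space. Then
\begin{equation}\label{eq:wedge}
  [K_X,Y\wedge Z]+[K_Y,Z\wedge X]+[K_Z,X\wedge Y]=0 .
\end{equation}
\end{lem}

\begin{proof}
Write $Y\odot Z=Y\otimes Z+Z\otimes Y$, and note that $Y\wedge Z=Y\otimes Z-Z\otimes Y$. Since $K_X$ is self-adjoint,
\begin{equation*}
  [K_X,Y\wedge Z]=(K_XY)\odot Z-(K_XZ)\odot Y .
\end{equation*}
The six terms of the cyclic sum cancel in pairs, because $K_XY=K_YX$.
\end{proof}

\begin{lem}
For deviators $X$, $Y$, $Z$, set $j_XZ:=\{X,Z\}^D$. Then
\begin{equation}\label{eq:Jordan}
  [j_X,j_Y]Z=\ad_{[X,Y]}Z-\frac{2}{3\mu}(X\wedge Y)Z .
\end{equation}
\end{lem}

\begin{proof}
We have $j_YZ=\{Y,Z\}-\frac23(Y:Z)\bI$, and hence $j_Xj_YZ=\{X,\{Y,Z\}\}^D-\frac43(Y:Z)X$. It remains to use the identity $\{X,\{Y,Z\}\}-\{Y,\{X,Z\}\}=[[X,Y],Z]$ and the relation $g(Y,Z)=2\mu\,Y:Z$.
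\end{proof}

\end{document}
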